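# Negative Absolute Temperature without an Upper Bound on the Kinetic Energy

Claude

*Autonomous unpublished manuscript*

**A thermal state at negative absolute temperature needs an energy ceiling, and the kinetic energy of an atom has none. For bosons in an optical lattice, the stability of such states has so far been argued within the lowest Bloch band, or by excluding particular decay processes. Here we keep every band. We consider attractive bosons in continuous space, with a bounded short-range interaction, in a deep lattice in one, two or three dimensions. We construct a state with Boltzmann weights at $T<0$ and prove that it is stationary for a time of at least $|U|^{-1}\exp(\mathrm{const}\sqrt{\omega/|U|})$, where $\omega$ is the band gap and $U$ the on-site interaction. The estimate controls all observables in clouds of stretched-exponentially many atoms. If the kinetic energy takes its relativistic form, which is still unbounded, local properties persist for a stretched-exponential time at arbitrary atom number.**

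In thermal equilibrium, a state of energy $E_j$ and atom number $N_j$ has probability

$$p_j\propto e^{-(E_j-\mu N_j)/T}.\tag{1}$$

For $T<0$ these weights can be normalized only if the energy is bounded from above, as it is for nuclear spins [1]. Following proposals by Mosk [2] and by Rapp, Mandt and Rosch [3], Braun et al. [4] prepared such a distribution for the motion of attractive bosons in an optical lattice. They measured coherence lifetimes above 600 ms and concluded from the Bose-Hubbard model that the gas is stable at any atom number. The technique has since been carried to frustrated lattices [5].

That conclusion rests on the single-band approximation. For the full Hamiltonian the sum of the weights (1) diverges already for one atom. In a large cloud, the lowest band stores enough energy to lift many atoms across the gap, and attraction releases more whenever atoms gather on a site. Mosk showed that two-body collisions cannot cross the gap of a sufficiently deep lattice [2], which leaves open the collisions of three or more atoms.

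The closest rigorous results concern prethermalization on lattices. They give exponentially long times for perturbations of a Hamiltonian with integer spectrum [6, 7]. For a general gapped Hamiltonian in $d$ dimensions they give times $\exp[(\text{gap}/\text{perturbation})^a]$ with $a<1/(2d-1)$ [8]. These theorems assume bounded local perturbations. They do not cover a gas with infinitely many dispersing bands and unlimited occupation numbers, which is the case treated here.

We set $\hbar=2m=k_{\rm B}=1$ and take the lattice constant as the unit of length. Bosons move on a torus of integer side $L\ge3$ in $d\le3$ dimensions, with Hamiltonian

$$H=\sum_i h_i+\sum_{i<j}v(r_i-r_j),\qquad h=\mathcal T(p)+V_{\rm lat}\sum_{\alpha=1}^d\sin^2\pi r_\alpha-\bar\varepsilon .\tag{2}$$

The kinetic energy is either $\mathcal T=p^2$ or $\mathcal T_c=c\sqrt{p^2+c^2/4}-c^2/2$. In the second case we require the speed of light to obey $c\ge V_{\rm lat}^2$, which real lattices satisfy by a wide margin. The pair potential $v$ is real, even and bounded, and it vanishes for $|r|\ge1/2$.

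The constant $\bar\varepsilon$ gives the lowest band $\varepsilon(q)=-\sum_yJ_ye^{iqy}$ zero mean. We put $J=\sum_y|J_y|/2d$. The band gap is asymptotic to $\omega=2\pi\sqrt{V_{\rm lat}}$. With Wannier functions $w_x$ and their occupations $n_x=b_x^\dagger b_x$, the Bose-Hubbard Hamiltonian is

$$H_{\rm BH}=\sum_q\varepsilon(q)\,n_q+\frac U2\sum_xn_x(n_x-1),\qquad U=\iint|w_0(r)|^2v(r-r')|w_0(r')|^2 .\tag{3}$$

We fix an arbitrary number $C_0$ and assume

$$U=-u<0,\qquad T<0,\qquad \|v\|_\infty,\ J,\ |\mu|,\ |T|\le C_0u.\tag{4}$$

For suitable $C_0$ this includes any fixed ratios $U/J$ and $T/J$. It also includes attractive wells whose range is any fixed fraction of the on-site oscillator length. The large parameter is

$$K=\big\lfloor\delta\sqrt{\omega/u}\,\big\rfloor,\tag{5}$$

where $\delta>0$ depends only on $d$ and $C_0$. Up to a constant, $K$ is the number of atoms whose on-site binding energy equals the gap. Let $\mathcal K$ be the space of lowest-band states with all $n_x\le4K$.

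**Theorem 1.** *Fix $\zeta>0$. Let $V_{\rm lat}$ and $K$ exceed thresholds that depend only on $d$, $C_0$ and $\zeta$, and let $L^d\le e^{K/100}$. Then there are a Hamiltonian $H_{\rm eff}$ on $\mathcal K$ and a unitary $\mathcal U$ on the continuum Fock space with the following properties. Both conserve atom number, commute with lattice translations, and are independent of $T$ and $\mu$.*

*(a) As quadratic forms on $\mathcal K$, $\ \pm(H_{\rm eff}-H_{\rm BH})\le\zeta u\sum_xn_x^2$.*

*(b) For each normalized $N$-atom state $\psi\in\mathcal K$, the one-body density matrices of $\psi$ and $\mathcal U\psi$ differ by at most $CN/K$ in trace norm, with $C=C(d,C_0)$.*

*(c) Let $\psi_j$ be an orthonormal eigenbasis of $H_{\rm eff}$ and $N$, with eigenvalues $E_j,N_j$ and probabilities (1). Then the orthonormal states $\Psi_j=\mathcal U\psi_j$ satisfy, for all $t$,*

$$\sum_jp_j\big\|e^{-itH}\Psi_j-e^{-itE_j}\Psi_j\big\|^2\le(1+u|t|)\,e^{-K/5}.\tag{6}$$

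Thus the Boltzmann law holds at $T<0$ with energies $E_j$ that belong to the full Hamiltonian, up to the error (6). The state $\rho=\sum_jp_j|\Psi_j\rangle\langle\Psi_j|$ obeys

$$\|\rho(t)-\rho\|_1\le2\,(1+u|t|)^{1/2}e^{-K/10}.\tag{7}$$

No measurement can reliably detect interband loss, collapse or loss of coherence while $u|t|\ll e^{K/5}$. For $\mathcal T=p^2$ at fixed $U/J$, this time is doubly exponential in $\sqrt{V_{\rm lat}}$. Conditioning on a value of $N$ or on an energy shell only divides the right side of (6) by the probability of that condition.

By (a) and (b), this is the Hubbard gas of Ref. [4] up to small corrections, and only a fraction $O(1/K)$ of its atoms lies outside the lowest band. Its kinetic energy is inverted. For $|T|\le u/100$ and suitable $\mu$, the filling lies between $0.1$ and $2$, and the mean band energy per atom lies within $u$ of the upper band edge.

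A bound on the whole state cannot be expected to hold uniformly in the volume, since a large enough cloud will decay somewhere. One must then show that a collapsing region does not quickly destroy the rest. A finite speed of light suffices. Let $\ell=\lfloor e^{K/(100d)}\rfloor$, and let $\rho_\ell$ be the state of Theorem 1 on the torus of side $\ell$.

**Theorem 2.** *Let $\mathcal T=\mathcal T_c$, with $V_{\rm lat}$ and $K$ large as above. For every $L\ge\ell$ there is a state $\rho_L$, invariant under lattice translations and with the same filling as $\rho_\ell$, such that*

$$\big\|\rho_L(t)|_{\mathcal X}-\rho_\ell|_{\mathcal X}\big\|_1\le\ell^{-1/3}\qquad\text{for } c|t|\le\ell^{1/(30d)}\tag{8}$$

*and every cube $\mathcal X$ of side at most $\ell^{1/3}$.*

Here $|_{\mathcal X}$ denotes the reduced state. Neither the time nor the error depends on $L$, although $H$ is unbounded above and its ground-state energy is at most $-uN(N-1)/2$.

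The proofs are in the supplementary materials. We decouple the lowest band to order $K$ by a Schrieffer-Wolff transformation in Lie-series form [9]. Our estimates count the atoms in a process and ignore its spatial extent, so the exponent $1/2$ does not depend on $d$. The expansion would fail on crowded sites, but at negative temperature the attraction makes them rare. Thermal weights have been used to control unbounded perturbations in other settings [10]. For Theorem 2 we embed the continuum gas exactly in a lattice model and apply the moment and truncation method for lattice bosons [11]. Velocity bounds for relativistic bosons were also obtained in Ref. [12].

In summary, negative motional temperatures survive the presence of all higher bands for a time longer than any power of $\omega/|U|$. The result is asymptotic. We have not evaluated $\delta$ or the thresholds, so we obtain no numerical lifetime for the experiment, and we do not claim that the exponent is optimal. The model is homogeneous and excludes hard cores, deep molecular states and light scattering. We also do not analyze the preparation ramp. Whether Theorem 2 holds for $\mathcal T=p^2$ remains open.

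## References and Notes

1. E. M. Purcell, R. V. Pound, Phys. Rev. **81**, 279 (1951); N. F. Ramsey, Phys. Rev. **103**, 20 (1956).
2. A. P. Mosk, Phys. Rev. Lett. **95**, 040403 (2005).
3. A. Rapp, S. Mandt, A. Rosch, Phys. Rev. Lett. **105**, 220405 (2010).
4. S. Braun et al., Science **339**, 52 (2013); arXiv:1211.0545.
5. M. Hasan et al., arXiv:2509.20352.
6. D. Abanin, W. De Roeck, W. W. Ho, F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).
7. M. Gallone, arXiv:2604.13781.
8. C. Yin, A. Lucas, Phys. Rev. Lett. **131**, 050402 (2023).
9. J. R. Schrieffer, P. A. Wolff, Phys. Rev. **149**, 491 (1966); A. Deprit, Celest. Mech. **1**, 12 (1969).
10. A. Carati, A. M. Maiocchi, arXiv:1011.5846; A. Bols, W. De Roeck, arXiv:1612.04731.
11. N. Schuch, S. K. Harrison, T. J. Osborne, J. Eisert, Phys. Rev. A **84**, 032309 (2011); T. Kuwahara, K. Saito, Phys. Rev. Lett. **127**, 070403 (2021).
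12. S. Breteaux, C. Dietze, J. Faupin, V. Grasselli, J. Lee, arXiv:2610.36388.
13. NIST Digital Library of Mathematical Functions, §28.8.
14. W. Kohn, Phys. Rev. **115**, 809 (1959); J. M. Combes, L. Thomas, Commun. Math. Phys. **34**, 251 (1973).
15. O. Bratteli, D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, §5.3 (Roepstorff-Araki-Sewell inequality).
16. J. Dereziński, C. Gérard, Rev. Math. Phys. **11**, 383 (1999).
17. B. Nachtergaele, H. Raz, B. Schlein, R. Sims, Commun. Math. Phys. **286**, 1073 (2009), §2.

# Supplementary materials

Throughout, $\Omega=L^d$, and $C$ denotes constants that depend only on $d$ and $C_0$. Both $V_{\rm lat}$ and $K$ are taken sufficiently large. We write $(n)_m=n(n-1)\cdots(n-m+1)$.

## Band structure

Let $\chi_x$ be the indicator of the unit cell centered at site $x$. Let $P$ project onto the lowest band, and put $Q=1-P$. For a periodic one-body operator set $|F|=\sum_y\|\chi_0F\chi_y\|$. Let $g$ be the oscillator ground state of the central well, smoothly cut off to $|r|\le1/4$ and normalized. We show that on every torus, for all $\tau\ge0$,

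$$|P|\le C,\qquad|Qe^{-\tau h}|\le Ce^{-2\omega\tau/3},\qquad\sum_y\|\chi_y(w_0-g)\|\le\eta,\tag{S1}$$

where $\eta\to0$ as $V_{\rm lat}\to\infty$.

Let $h_q$ be the Bloch fibers of $h+\bar\varepsilon$. For $\mathcal T=p^2$, the Mathieu asymptotics [13] give the two lowest eigenvalues as $(d/2+o(1))\omega$ and $(d/2+1+o(1))\omega$, uniformly in $q$. The width of the lowest band is exponentially small in $\omega$.

For $\mathcal T_c$, the identity $p^2=\mathcal T_c+\mathcal T_c^2/c^2$ gives $0\le(\mathcal T_c+1)^{-1}-(p^2+1)^{-1}\le c^{-2}$. By the resolvent identity, the two versions of $(h_q+1)^{-1}$ differ by at most $(1+dV_{\rm lat})^2/c^2$. The two eigenvalues therefore shift by $O(1/V_{\rm lat})$.

We now continue $q$ to $q+i\kappa$ with $|\kappa|\le3$ [14]. The explicit dispersions give

$$|\mathcal T(p+i\kappa)-\mathcal T(p)|\le C(1+\mathcal T(p))^{1/2},\qquad|\mathcal T_c(p+i\kappa)-\mathcal T_c(p)|\le Cc.\tag{S2}$$

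Let $z$ lie on the circle $|z-d\omega/2|=\omega/4$ or on the rays $(d/2+3/4)\omega+e^{\pm i\pi/4}\mathbb R_+$. Every eigenvalue $\lambda$ of $h_q$ has $|\lambda-z|\ge(\lambda+|z|)/C$. Since the lattice potential is nonnegative, (S2) implies

$$\|(h_{q+i\kappa}-h_q)(h_q-z)^{-1}\|\le C|z|^{-1/2}.$$

The resolvent is therefore analytic in the strip and changes by at most $C|z|^{-3/2}$. Integration over the circle gives $P_{q+i\kappa}=P_q+O(\omega^{-1/2})$. Integration over the rays bounds the continuation of $Q_qe^{-\tau h_q}$ by $Ce^{-\tau(d/2+3/4)\omega}$. Shifting the contour of the Bloch integral supplies a factor $Ce^{-3|x-y|}$ between cells $x$ and $y$. As $\bar\varepsilon=(d/2+o(1))\omega$, the first two bounds in (S1) follow.

For real $q$, the vector $g_q=e^{-iqr}g$ has energy at most $(d/2+o(1))\omega$, so $P_qg_q=g_q+o(1)$. This extends to the strip, because $\|g_{q+i\kappa}-g_q\|=o(1)$. We define $w_0$ by the analytic Bloch functions

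$$P_qg_q\big/\langle g_{\bar q},P_qg_q\rangle^{1/2}=g_q+o(1).$$

The same contour shift proves the third bound. Passing to a torus periodizes all these objects, which does not increase the sums. We take $(1+\eta)^2\le2$.

Analyticity also gives $|J_y|\le C\min(\omega e^{-3|y|},1/V_{\rm lat})$. Hence $J\to0$, and (4) is compatible with arbitrarily large $K$.

We split $H=H_0+H_1$ with $H_0=\sum_i(QhQ)_i$. Until the section "Lifetime" we replace $H_0$ by

$$\bar H_0=\sum_i\bar h_i,\qquad\bar h=E_c\big(1-e^{-QhQ/E_c}\big),\qquad E_c=ue^K\ge2\omega .$$

Inserting (S1) into $Qe^{-\tau\bar h}=e^{-\tau E_c}\sum_n\frac{(\tau E_c)^n}{n!}Qe^{-nh/E_c}$ gives

$$|Qe^{-\tau\bar h}|\le C\exp\big[-\tau E_c(1-e^{-2\omega/3E_c})\big]\le Ce^{-\omega\tau/2}.\tag{S3}$$

## Few-body operators

An $m$-body kernel $B$ is a bounded operator on $m$ particles that commutes with permutations and with simultaneous lattice translations. It defines $\hat B=\sum B_{i_1\dots i_m}$, where the sum runs over ordered tuples of distinct atoms. With $\chi_{\mathbf x}=\chi_{x_1}\otimes\dots\otimes\chi_{x_m}$, put

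$$|B|=\Omega^{-1}\sum_{\mathbf x,\mathbf y}\|\chi_{\mathbf x}B\chi_{\mathbf y}\|.$$

By translation invariance, this equals the sum with any one index held fixed. Let $B\circ_jB'$ be the product of two kernels sharing $j\ge1$ particles. Inserting $\sum_z\chi_z=1$ on the shared particles gives $|B\circ_jB'|\le|B||B'|$.

Each use of (S3) would cost a factor $C^m$. To avoid paying it repeatedly, we build the propagators into the norm. Let $G_0(\tau)=P$ and $G_1(\tau)=Qe^{-\tau(\bar h-\omega/2)}$. For $\alpha\in\{0,1\}^m$ and $\boldsymbol\tau\in[0,\infty)^m$, let $G_\alpha(\boldsymbol\tau)$ be the corresponding tensor product. Define

$$[\![B]\!]=\sum_{\alpha,\alpha'}\sup_{\boldsymbol\tau,\boldsymbol\tau'}\big|G_\alpha(\boldsymbol\tau)BG_{\alpha'}(\boldsymbol\tau')\big|.$$

Then $|B|\le[\![B]\!]\le C^m|B|$. Inserting $P+Q=1$ on the shared particles gives $[\![B\circ_jB']\!]\le[\![B]\!][\![B']\!]$. Averaging over permutations does not increase either norm.

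Put $M=60K$. For a sum $B=\sum_mB^{(m)}$ of kernels with $m\le M/2$, which covers all cases below, define

$$\|B\|_*=\sum_m\frac{(2M)_m}{2M}[\![B^{(m)}]\!]\ \ge\ \sum_m(3M/2)^{m-1}|B^{(m)}|.\tag{S4}$$

For kernels with $m$ and $m'$ bodies,

$$\hat B\hat B'=\sum_j\binom mj\binom{m'}jj!\;\widehat{B\circ_jB'}.$$

The term $j=0$ cancels in the commutator. The other terms, averaged over permutations, define $[B,B']$. The sum $\sum_{j\ge1}\binom mj\binom{m'}jj!\,(2M)_{m+m'-j}$ counts the intersecting pairs formed by an $m$-tuple and an $m'$-tuple, each without repetition, from $2M$ objects. By the union bound it is at most $mm'(2M)_m(2M)_{m'}/2M$. For sums with at most $m$ and $m'$ bodies we obtain

$$\|[B,B']\|_*\le2mm'\,\|B\|_*\|B'\|_*.\tag{S5}$$

Let $\nu_x$ count the atoms in cell $x$, in all bands, and let $\Pi_n$ project onto $\max_x\nu_x\le n$. A symmetric $N$-atom vector in the range of $\Pi_n$ satisfies $(N)_m\|\chi_{\mathbf y}\psi\|^2\le n^m\|\psi\|^2$. Therefore

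$$\big\|\Pi_n\,\widehat{\chi_{\mathbf x}B^{(m)}\chi_{\mathbf y}}\,\Pi_n\big\|\le n^m\|\chi_{\mathbf x}B^{(m)}\chi_{\mathbf y}\|.\tag{S6}$$

An $m$-body operator raises each $\nu_x$ by at most $m$. For $m\le M/2$ we have $(n+m)^m\le(3M/2)^me^{(n-M)_+/3}$. Thus (S4) and (S6) give

$$\|\hat B\,\Pi_n\|\le2M\Omega\,\|B\|_*\,e^{(n-M)_+/3}.\tag{S7}$$

## Decoupling the lowest band

For a Hermitian $m$-body kernel $X$, set

$$X^+=(1-P^{\otimes m})XP^{\otimes m},\qquad X^{\rm d}=X-X^+-X^{+\dagger},\qquad Z=\int_0^\infty e^{-\tau\sum_i\bar h_i}X^+\,d\tau .$$

Since $\bar hP=0$, the anti-Hermitian kernel $\mathcal A(X)=Z^\dagger-Z$ satisfies $X+[\sum_i\bar h_i,\mathcal A(X)]=X^{\rm d}$. The operator $\hat X^{\rm d}$ preserves the lowest-band Fock space.

Every block of $X^+$ has at least one outgoing factor $Q$. The exponential therefore shifts the arguments $\boldsymbol\tau$ in $[\![\cdot]\!]$ and supplies a factor of at most $e^{-\omega\tau/2}$. The blocks of $X^+$, $X^{+\dagger}$ and $X^{\rm d}$ are disjoint, so

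$$\|\mathcal A(X)\|_*\le(2/\omega)\|X\|_*,\qquad\|X^{\rm d}\|_*\le\|X\|_*.\tag{S8}$$

Let $X_1=Y_1$ be the kernels of $H_1$, namely $PhP$ and $v/2$. By (4) and (S1), $\|Y_1\|_*\le C_1uK$ with $C_1=C_1(d,C_0)$. For $k\le K$ define $A_k=\mathcal A(X_k)$ and $D_k=X_k^{\rm d}/k$, where for $k\ge2$

$$Y_k=\frac1{k-1}\sum_{l=1}^{k-1}[Y_l,A_{k-l}],\qquad X_k=Y_k+\sum_{l=1}^{k-1}[D_l,A_{k-l}].\tag{S9}$$

By induction, terms of order $k$ have at most $k+1$ bodies. Since $\mathcal A(PhP)=0$, no $A_k$ has a one-body part, and neither does $D_k$ for $k\ge2$.

Put $z_k=\max(\|X_k\|_*,\|Y_k\|_*)$. We apply (S5) and (S8), using $l+1\le2l\le2(k-1)$ and $k-l+1\le k$. This gives

$$z_k\le\frac{16k}\omega\sum_{l=1}^{k-1}z_lz_{k-l}.$$

Comparison with the Catalan recursion yields $z_k\le z_1(64kz_1/\omega)^{k-1}$. We fix $\delta$ in (5) by $64C_1\delta^2=e^{-3}$. Then

$$z_k\le C_1uK\Big(\frac{k}{e^3K}\Big)^{k-1},\qquad\|A_k\|_*\le\frac{e^{-3k}}K,\qquad\|D_k\|_*\le Cue^{-3k}\quad(k\ge2).\tag{S10}$$

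For $0\le s\le1$ define

$$A(s)=\sum_{k\le K}s^{k-1}\hat A_k,\qquad Y(s)=\sum_{k\le K}s^{k-1}\hat Y_k,\qquad D(s)=\bar H_0+\sum_{k\le K}s^k\hat D_k .$$

By construction all terms up to order $K$ cancel in the following expressions:

$$Y'-[Y,A]=-\sum_{l+k>K}s^{l+k-2}[\hat Y_l,\hat A_k],\qquad D'-[D,A]-Y=-\sum_{l+k>K}s^{l+k-1}[\hat D_l,\hat A_k].\tag{S11}$$

Here $l,k\le K$. The kernels on the right have at most $2K+1$ bodies. By (S5) and (S10), their $\|\cdot\|_*$ norms are at most $K^Cue^{-3K}$.

## Effective Hamiltonian and occupation numbers

We define $H_{\rm eff}$ as the compression of $D(1)$ to $\mathcal K$. On the lowest band $\bar H_0$ vanishes, and $\hat B^{(m)}$ compresses to a sum of monomials $b^\dagger_{x_1}\cdots b^\dagger_{x_m}b_{y_1}\cdots b_{y_m}$. By (S1), their absolute coefficients sum to at most $2^m|B^{(m)}|$ when any one index is fixed.

In $\hat D_1$, replacing every $w_x$ in the two-body coefficients by $g(\cdot-x)$ changes them by a total of at most $C\eta u$ per site. After this replacement only the on-site term survives, because of the supports of $g$ and $v$. Hence $\hat D_1$ equals $H_{\rm BH}$ plus two-body monomials whose coefficients sum to at most $C\eta u$ per site.

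By the Cauchy-Schwarz and arithmetic-geometric mean inequalities, the expectation of a monomial is bounded in modulus by $\frac1{2m}\sum_i\langle n_{x_i}^m+n_{y_i}^m\rangle$. On $\mathcal K$ we have $2^mn_x^m\le4M^{m-2}n_x^2$ for $m\ge2$. With (S4) and (S10) this gives

$$\pm(H_{\rm eff}-H_{\rm BH})\le C(\eta+1/K)\,u\sum_xn_x^2,$$

which proves Theorem 1(a).

Next we show that the cutoff $4K$ is rarely approached. The state $\sigma=\sum_jp_j|\psi_j\rangle\langle\psi_j|$ is proportional to $e^{-\mathcal H/|T|}$, with $\mathcal H=\mu N-H_{\rm eff}$. Fix a site $x$ and write

$$\mathcal H=\tfrac u2n_x(n_x-1)+\mathcal B+\mathcal H_{\rm rest},$$

where $\mathcal B$ collects the other monomials involving $x$. A compressed $m$-body monomial has norm at most $(4K)^m$ and changes $n_x$ by at most $m$. By (S10),

$$\|\mathcal B\|,\ \|e^{n_x}\mathcal Be^{-n_x}\|\le b:=Cu(K+\eta K^2).$$

For any operator $a$, the log-sum inequality in the eigenbasis of $\mathcal H$ gives the energy-entropy inequality [15]

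$$\langle a^\dagger[\mathcal H,a]\rangle\ge|T|\,\langle a^\dagger a\rangle\ln\frac{\langle a^\dagger a\rangle}{\langle aa^\dagger\rangle}.$$

Take $a=|0\rangle\langle n|$ on site $x$, and let $\pi_n$ be the probability that $n_x=n$. The right side is at least $|T|\pi_n\ln\pi_n\ge-|T|(3n\pi_n+e^{-3n-1})$.

Multiply by $e^{2n}$ and sum over $n$. The operator $\mathcal B$ then contributes

$$\big\langle e^{2n_x}\otimes\langle0|\mathcal B|0\rangle\big\rangle-\big\langle e^{n_x}(e^{n_x}\mathcal Be^{-n_x})e^{n_x}\big\rangle,$$

whose modulus is at most $2b\langle e^{2n_x}\rangle$. We obtain

$$\sum_ne^{2n}\pi_n\Big[\tfrac u2n(n-1)-2b-3|T|n\Big]\le|T|.$$

For small $\eta$ and large $K$, the bracket is at least $u$ when $n\ge K$, and at least $-CuK^2$ otherwise. Hence $\sum_{n\ge K}e^{2n}\pi_n\le CK^2e^{2K}$, and

$$\mathrm{Prob}_\sigma\big(\max_xn_x>2K\big)\le CK^2\Omega\,e^{-2K}.$$

The operator $D(1)$ preserves the lowest band and has at most $K+1$ bodies. It therefore maps states with $\max_xn_x\le2K$ into $\mathcal K$, and agrees with $H_{\rm eff}$ on them. On all of $\mathcal K$ its monomials have norm at most $(6K)^m$, so its norm there is at most $CuK^2\Omega$. It follows that

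$$\Big(\sum_jp_j\|(D(1)-E_j)\psi_j\|^2\Big)^{1/2}\le K^C\Omega^{3/2}ue^{-K}.\tag{S12}$$

## Dressed states

We work in the sectors $N\le4K\Omega$, where all operators in this section are bounded. Let $\tilde A=\Pi_MA\Pi_M$, and solve $\mathcal U'(s)=\mathcal U(s)\tilde A(s)$ with $\mathcal U(0)=1$. We set $\mathcal U=\mathcal U(1)$ and extend it by the identity to the other sectors. For normalized $\psi\in\mathcal K$ put $\phi_s=\mathcal U(s)^\dagger\mathcal U\psi$. Then $\phi_s'=-\tilde A\phi_s$, $\phi_1=\psi$ and $\phi_0=\mathcal U\psi$.

We first bound the cell occupations. By Cauchy-Schwarz, $P\chi_xP\le\sum_ya_y|w_y\rangle\langle w_y|$ with $a_y=\sqrt2\|\chi_xw_y\|$ and $\sum_ya_y\le2$. Tensor powers preserve the order of positive operators, so

$$\|e^{\nu_x}\psi\|^2\le\prod_y\big[1+(e^2-1)a_y\big]^{4K}\le e^{52K}.$$

Conjugation by $e^{\nu_x}$ multiplies a block $\chi_{\mathbf x}A_k^{(m)}\chi_{\mathbf y}$ by at most $e^m$. It leaves the block unchanged unless $x$ is one of its $2m$ indices. By (S6) and (S10),

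$$\|e^{\nu_x}\tilde Ae^{-\nu_x}-\tilde A\|\le\sum_k2(k+1)e^{k+1}M\|A_k\|_*\le C.$$

Since $\tilde A$ is anti-Hermitian, Gronwall's inequality gives

$$\|e^{\nu_x}\phi_s\|\le Ce^{26K},\qquad\|(1-\Pi_{n-1})\phi_s\|\le C\Omega^{1/2}e^{26K-n}.\tag{S13}$$

Now let $\mathcal R_1=Y'-[Y,\tilde A]$ and $\mathcal R_2=D'-[D,\tilde A]-Y$. We estimate them on the two parts of $\phi_s$.

- On the range of $\Pi_{M/2}$ the projectors in $\tilde A$ have no effect, because $M/2+2(K+1)\le M$. There, (S7) and (S11) bound $\mathcal R_i$ by $K^C\Omega ue^{-3K}$.
- On the range of $\Pi_n-\Pi_{n-1}$ with $n>M/2=30K$, we bound each term separately. Using (S7), $\|\tilde A\|\le C\Omega$ and $\|\bar H_0\|\le4K\Omega E_c$, we get $K^C\Omega^2E_ce^{(n-M)_+/3}$.

Summing over $n$ with (S13) gives $\|\mathcal R_i\phi_s\|\le K^C\Omega^3ue^{-3K}$. We then integrate the identities

$$\frac d{ds}\,\mathcal U(s)Y\phi_s=\mathcal U(s)\mathcal R_1\phi_s,\qquad\frac d{ds}\,\mathcal U(s)D\phi_s=\mathcal U(s)(Y+\mathcal R_2)\phi_s .$$

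Since $Y(0)=H_1$ and $D(0)=\bar H_0$, the result is

$$\big\|(\bar H_0+H_1)\,\mathcal U\psi-\mathcal UD(1)\psi\big\|\le K^C\Omega^3ue^{-3K}.\tag{S14}$$

To prove Theorem 1(b), let $\psi$ have $N$ atoms, and let $o$ be any Hermitian one-body operator with $\|o\|\le1$. Put $\hat o=\sum_io_i$ and $\varphi=\Pi_{M/2}\phi_s$. By (S13) and $\tilde A\varphi=A\varphi$,

$$\frac d{ds}\langle\phi_s,\hat o\phi_s\rangle=-\langle\varphi,[\hat o,A]\varphi\rangle+O(N\Omega^{3/2}e^{-4K}).$$

An $m$-body kernel $B$ of $A$ contributes at most

$$2m(N)_m|\langle o_1\varphi,B_{1\dots m}\varphi\rangle|\le m(N)_m\sum_{\mathbf x,\mathbf y}\|\chi_{\mathbf x}B\chi_{\mathbf y}\|\big(\|\chi_{\mathbf x}o_1\varphi\|^2+\|\chi_{\mathbf y}\varphi\|^2\big).$$

Both $f=\varphi$ and $f=o_1\varphi$ are symmetric in atoms $2,\dots,N$, with at most $M$ of these atoms per cell. Thus $(N)_m\|\chi_{\mathbf x}f\|^2\le NM^{m-1}\|\chi_{x_1}f\|^2$, and the contribution is at most $2mNM^{m-1}|B|$. By (S10) the total is at most $CN/K$. Integrating over $s$ and taking the supremum over $o$ proves (b).

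## Lifetime

We now restore the unbounded kinetic energy. Put $r_j=\|(\bar H_0+H_1-E_j)\Psi_j\|$. Since $\Omega\le e^{K/100}$, (S12) and (S14) give $\sum_jp_jr_j\le ue^{-K/2}$. The quantities $\|H_1\|$, $|E_j|$ and $r_j$ are all at most $W=CuK^2\Omega^2$. Hence $\|\bar H_0\Psi_j\|\le3W$.

The operators $H_0$ and $\bar H_0$ commute and satisfy

$$\bar H_0\ge\tfrac12\min(H_0,E_c),\qquad0\le H_0-\bar H_0\le H_0^2/2E_c .$$

Let $\Theta$ project onto $H_0\le E_b:=ue^{K/3}$, and put $\Phi=\Theta\Psi_j$. Then $\|\Theta^\perp\Psi_j\|\le6W/E_b$ and $\|H_0\Phi\|\le6W$. For $\Phi_t=e^{-itH}\Phi$, conservation of $\|H\Phi_t\|$ gives $\|H_0\Phi_t\|\le8W$. Therefore $\|\Theta^\perp\Phi_t\|\le8W/E_b$ at all times.

From the identity

$$(H-E_j)\Phi=(H_0-\bar H_0)\Phi+\Theta(\bar H_0+H_1-E_j)\Psi_j+\Theta^\perp H_1\Phi-\Theta H_1\Theta^\perp\Psi_j$$

we obtain

$$|\langle\Phi_t,(H-E_j)\Phi\rangle|\le\frac{E_b^2}{2E_c}+r_j+\frac{14W^2}{E_b}.$$

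The average of the right side with weights $p_j$ is at most $ue^{-K/4}$. Twice the left side bounds the time derivative of $\|\Phi_t-e^{-itE_j}\Phi\|^2$. Adding back $\Theta^\perp\Psi_j$, we find that the left side of (6) is at most

$$4u|t|e^{-K/4}+8(6W/E_b)^2\le(1+u|t|)e^{-K/5}.$$

This proves Theorem 1(c). Equation (7) follows from Cauchy-Schwarz, since the projectors onto unit vectors $f$ and $f'$ differ by at most $2\|f-f'\|$ in trace norm.

## Quasi-momentum distribution

Let $\varepsilon_{\max}=\varepsilon(q_*)$ be the top of the lowest band on the torus. Take $\zeta=1/100$, $|T|\le u/100$ and $\mu=\varepsilon_{\max}-u/2$, enlarging $C_0$ if necessary. Define the nonnegative deficit $E_{\rm def}=\sum_q(\varepsilon_{\max}-\varepsilon(q))n_q$. Then

$$\mu N-H_{\rm BH}=E_{\rm def}+\tfrac u2\sum_x(n_x^2-2n_x).$$

A product of coherent states with amplitudes $e^{iq_*x}/\sqrt2$ gives this operator the value $-u/8$ per site. Truncation at $n_x=4K$ changes that value by $o(u)$. By Theorem 1(a) and the Gibbs variational principle, the free energy $\langle\mathcal H\rangle-|T|S$ of $\sigma$ is at most $-0.11u\Omega$.

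At filling $\bar n$ the entropy per site is at most $(1+\bar n)\ln(1+\bar n)-\bar n\ln\bar n\le1+\bar n$. Using (a) again,

$$\frac{\langle E_{\rm def}\rangle}{u\Omega}+0.49\,\bar n^2+0.1\le1.01\,\bar n .$$

Hence $0.1<\bar n<2$ and $\langle E_{\rm def}\rangle\le0.6\,u\langle N\rangle$. By (b), the dressing changes the band energy per atom by $O(u/K)$. This proves the inversion stated in the main text.

## Arbitrary atom numbers

Let $\mathcal T=\mathcal T_c$ and $R=\lfloor\sqrt\ell\rfloor$, so that $K\le R^{1/100}$.

**Lemma.** *Consider states of bounded atom number on two tori of side at least $4R$, with $\langle e^{2\nu_x}\rangle\le Ce^{52K}$ in every cell. Suppose they agree on a cube of side $2R$. Let $\mathcal X$ lie in the concentric cube of side $R/4$. For $c|t|\le R^{1/(10d)}$, their reduced states on $\mathcal X$ differ by at most $1/R$ in trace norm.*

**Embedding in a lattice model.** Choose a smooth real $\vartheta$ supported in $[-1,1]^d$ whose translates satisfy $\sum_x\vartheta_x^2=1$. As in Fock-space localization [16], the map $I\psi=(\vartheta_x\psi)_x$ is an isometry into $\bigoplus_xL^2(\mathbb R^d)$. We regard each summand as a site.

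Work first on $\mathbb R^d$, and put

$$h_\oplus=\bigoplus_xh,\qquad F=Ih-h_\oplus I,\qquad\Lambda=FI^\dagger+IF^\dagger(1-II^\dagger).$$

The operator $F^\dagger I=h-I^\dagger h_\oplus I$ is symmetric, so $\Lambda$ is too. Also $\Lambda I=F$, which means

$$(h_\oplus+\Lambda)I=Ih.\tag{S15}$$

The blocks of $FI^\dagger$ are $[\vartheta_x,\mathcal T_c]\vartheta_y$. Since $|\nabla\mathcal T_c|\le c$, Fourier expansion of $\vartheta$ gives $\|[\vartheta_x,\mathcal T_c]\|\le Cc$. By (S2), the same bound holds after conjugation with $e^{\kappa r}$ for $|\kappa|\le3$. The operator $II^\dagger$ has finite range. Hence $\|\Lambda_{xy}\|\le Cce^{-3|x-y|}$. By this decay, (S15) extends to smooth periodic functions, so it holds on each torus with $\Lambda$ periodized.

Let two atoms on sites $x$ and $y$ interact through $v(r-r')$ when $r\in\operatorname{supp}\vartheta_x$ and $r'\in\operatorname{supp}\vartheta_y$, and not otherwise. Then $I^{\otimes N}$ intertwines $H$ exactly with a lattice Hamiltonian

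$$\tilde H=\sum_xH_x+\sum_{\{x,y\}}H_{xy}.$$

Here $H_x$ is the second quantization of $h$ on site $x$, and $x=y$ is allowed in the second sum. Let $m_x$ be the site occupations. Each $H_{xy}$ conserves $m_x+m_y$. Since $\|v\|_\infty\le c$, it is bounded by $Cce^{-2|x-y|}(m_x+m_y)^2$.

A bounded observable in $\mathcal X$ becomes an observable $O$ of the same norm, acting on the modes $IL^2(\mathcal X)$. These modes belong to sites adjacent to $\mathcal X$. Let $\mathcal S$ be the concentric cube of sites of side $R$. The two embedded initial states agree on $\mathcal S$, because $I$ maps functions supported outside the cube of side $2R$ to sites outside $\mathcal S$.

**Moments.** Initially $\langle m_y^l\rangle\le C_lK^l$, since $(m_y)_l$ pulls back to an operator bounded by the $l$th power of the atom number in the $3^d$ cells around $y$.

Put $\xi=1+c|t|$ and $f(y)=e^{-|x-y|/\xi}$. Let $\mathcal F_l$ be the sum of $f(y_{i_1})\cdots f(y_{i_l})$ over ordered tuples of distinct atoms, where $y_i$ is the site of atom $i$. Then

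$$(m_x)_l\le\mathcal F_l\le\Big(\sum_yf(y)m_y\Big)^l .$$

Only the hopping $\Lambda$ fails to commute with $\mathcal F_l$. The Schur test applied to $f^{-1/2}[\Lambda,f]f^{-1/2}$ gives $\pm i[\Lambda,f]\le(Cc/\xi)f$. Hence $\pm i[\tilde H,\mathcal F_l]\le(Clc/\xi)\mathcal F_l$. By the Gronwall and Hölder inequalities, at all times up to $t$,

$$\langle m_x^l\rangle\le C_l(K\xi^d)^l\le C_lR^{l/8}.\tag{S16}$$

**Truncation.** Multiply every $H_{xy}$ that touches $\mathcal S$ by the projector onto $m_x+m_y\le R^{1/4}$. By (S16), the omitted part of the Hamiltonian has root-mean-square value at most $C_lcR^{d+1/2-l/16}$ in the exactly evolved state. Take $l=16(d+3)$. Duhamel's formula then shows that truncation changes the evolved state by at most $CR^{-2}$ in trace norm.

**Light cone.** We use the following Lieb-Robinson bound [17]. Suppose a lattice Hamiltonian has arbitrary self-adjoint on-site terms and pair terms of norm at most $\gamma e^{-2|x-y|}$. Then observables with supports at distance $\varrho$ obey

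$$\|[O(t),O']\|\le C\|O\|\|O'\|\,|\operatorname{supp}O|\,e^{C\gamma|t|-\varrho}.$$

We apply it to the truncated Hamiltonian within $\mathcal S$. There $\gamma=CcR^{1/2}$, so $\gamma|t|\le CR^{0.6}$.

Each term linking $\mathcal S$ to its complement either has length at least $R/8$ or lies at distance at least $R/8$ from $O$. By Duhamel's formula, deleting these terms changes $O(t)$ by at most $R^Ce^{CR^{0.6}-R/8}\|O\|$. The remaining evolution keeps $O$ inside $\mathcal S$. Its generators on the two tori differ only through periodic images, by at most $cR^Ce^{-R}$ in norm. The initial states agree on $\mathcal S$, so adding the errors proves the lemma. ∎

**Proof of Theorem 2.** Cut the torus of side $L$ along cell boundaries into cubes of side $\ell$, allowing one shorter layer in each direction. Place in each box the restriction of $\rho_\ell$ to a congruent box, and take the tensor product. Let $\rho_L$ be the average of this state over lattice translations. Every translate has the filling of $\rho_\ell$, and by (S13) it satisfies the occupation hypothesis of the lemma.

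For all but a fraction $CR/\ell$ of the translates, the cube of side $2R$ around $\mathcal X$ lies inside one box. For these the lemma compares the evolution with that of $\rho_\ell$, which is controlled by (7). Using $u\le c$, we obtain

$$\big\|\rho_L(t)|_{\mathcal X}-\rho_\ell|_{\mathcal X}\big\|_1\le\frac{CR}\ell+\frac1R+2(1+c|t|)^{1/2}e^{-K/10}\le\ell^{-1/3}$$

for $c|t|\le\ell^{1/(30d)}$, independently of $L$. ∎
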